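# Exponentiable normal virtual double categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson and Carlson characterized the exponentiable virtual double categories (VDCs) and left the normal case open. We prove a theorem on marked VDCs that contains their decomposition criterion as a special case and settles the normal case. It also determines exactly when the VDCs of functors, modules and multimodulations out of a given VDC exist. This condition is strictly weaker than exponentiability, already for a normal VDC with two objects and four loose arrows. For VDCs with restrictions, we show that binary and nullary decompositions suffice. For general VDCs, we show that essentially no decomposition shape can be omitted.

## 1. Introduction

Let $\mathsf{Vdc}$ be the category of small VDCs [CS]. Let $\mathsf{Vdc}_n$ be the category of *normal* VDCs, which have chosen loose units, and functors preserving these units. The forgetful functor has both adjoints, $\mathbb F\dashv U\dashv \mathrm{Mod}$ ([FL]; see also [TC, §2]). Write $A^+=U\mathbb FA$.

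We say that $\mathrm{Fun}(D,X)$ *exists* if the functor $A\mapsto\mathsf{Vdc}(A^+\times D,X)$ is representable. The representing VDC then consists of the functors $D\to X$ with their transformations, modules and multimodulations [TC, §4.1]. For pseudo double categories it is Paré's VDC of lax functors [Pa, Ar]. When the target is large, such as $\mathrm{Span}$ or $\mathrm{Prof}=\mathrm{Mod}(\mathrm{Span})$, representing objects may be large.

### Previous results

Pisani [Pi] characterized the exponentiable multicategories. Arkor [Ar] proved that pseudo double categories are exponentiable VDCs and identified $\mathrm{Fun}(D,X)$ with $\mathrm{Mod}(X^D)$.

The main theorem of Thompson and Carlson [TC, §5] says that the following are equivalent:

- $D$ is exponentiable in $\mathsf{Vdc}$.
- $\mathrm{Span}^D$ exists.
- Every cell has an essentially unique two-layer decomposition of each shape. We call these *plain* decompositions. Malleability is a reformulation of this condition.
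- $D$ is pro-representable. This consists of a condition (P1) on binary and nullary decompositions and a refinement condition (P3) on all shapes.

The revised version of [Ar] also characterizes exponentiability, using the Yoneda embedding. Blom, Loubaton and Ruit [BLR] prove the ∞-categorical decomposition criterion for robust algebraic patterns.

For normal $D$, the best result I know is a sufficient condition: if $UD$ is exponentiable, then $D$ is exponentiable in $\mathsf{Vdc}_n$ [TC, §6]. That paper leaves the characterization open.

### New results

In §2 we define *wedged* decompositions, in which nullary cells may be inserted between and around the pieces. "Unique" always means that there is exactly one equivalence class.

**Theorem A.** For a VDC $D$, the following are equivalent.

1. $\mathrm{Fun}(D,X)$ exists for every $X$.
2. $\mathrm{Fun}(D,\mathrm{Span})$ exists.
3. Every cell of $D$ has a unique wedged decomposition of each shape.

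If $D$ is normal, these are also equivalent to the following.

4. $D$ is exponentiable in $\mathsf{Vdc}_n$.
5. The normal exponential $\mathrm{Prof}^D$ exists.

Theorem A and the equivalence of the first three Thompson–Carlson conditions both follow from one result, Theorem 3.1. Its proof does not use their theorem.

**Theorem B.** There is a normal VDC with two objects and four loose arrows that is exponentiable in $\mathsf{Vdc}_n$ but not in $\mathsf{Vdc}$.

So the known sufficient condition is not necessary. The last two theorems sharpen the original criterion. Call a shape *elementary* if it is $(1,\dots,1,j,1,\dots,1)$ with $j\in\{0,2\}$. Condition (P1) asks for unique plain decompositions of the elementary shapes.

**Theorem C.** If $D$ has restrictions, then exponentiability in $\mathsf{Vdc}$, the conditions of Theorem A, and (P1) alone are equivalent. If $D$ is a virtual equipment, only the elementary shapes with $j=2$ are needed.

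**Theorem D.** Let $k=(k_1,\dots,k_n)$ consist of $n\ge2$ positive integers, not all $1$. There is a VDC which has unique plain decompositions of a shape $g$ if and only if deleting the zeros of $g$ does not give $k$.

Taking $k=(2,2)$ proves that (P1) alone is insufficient in general. This is asserted in [TC, §5.1] without an example.

## 2. Rows and decompositions

A *path* is a composable sequence of loose arrows, and an empty path is an object. A *row* $\rho:w\to v$ is a sequence of cells in which neighbours share a tight side; $w$ and $v$ are its concatenated source and target. A row of length $0$ is a tight arrow, which is both its left and its right side. The positions of $w$ are the *inputs* of $\rho$. A row is *globular* if all its tight sides are identities. A *wedge* is a nullary cell.

We write $\delta\rho$ for "$\rho$ followed by $\delta$". We write $(\rho,\rho')$ for concatenation, defined when the adjacent sides agree. Then
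$$(\delta,\delta')(\rho,\rho')=(\delta\rho,\delta'\rho'),$$
and every splitting of the target of a row splits the row uniquely. The right-hand side can be defined when the left-hand side is not, because a tight arrow can have several factorizations. This is why contexts appear below.

A *shape* for a cell $\alpha$ with $m$ inputs is a list $k=(k_1,\dots,k_n)$ with $n\ge1$, $k_i\ge0$ and $\sum k_i=m$. Equivalently, it is a monotone map from the inputs to $\{1,\dots,n\}$.

A *plain decomposition* of shape $k$ is a factorization $\alpha=\delta\rho$, written $(\delta|\rho)$, where the cells of $\rho$ have arities $k_1,\dots,k_n$. Equivalence is generated by the *slides* $(\delta\tau|\rho)\sim(\delta|\tau\rho)$, where $\tau$ is a row of unary cells.

**Definition 2.1.** The *$n$-expressions* $e$ and their *values* $|e|$ are defined inductively.

- Let $\delta$ be a cell and $\rho$ a row with $\delta\rho$ defined, and distinguish $n$ positions of the *middle path*, the target of $\rho$. Then $(\delta|\rho)$ is an expression with value $\delta\rho$. The corresponding $n$ cells of $\rho$ are also called distinguished.
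- If $e$ is an expression, $\theta$ is a cell, and $\theta(\lambda,|e|,\mu)$ is defined, then $\theta[\lambda,e,\mu]$ is an expression with that value. We call $\theta[\lambda,-,\mu]$ a *context* with *side rows* $\lambda,\mu$.

The following *moves* may be applied to any subexpression. They preserve values.

**(M1)** $(\delta\tau|\rho)\sim(\delta|\tau\rho)$, if for each $i$ the $i$th distinguished input of $\tau$ lies above its $i$th distinguished output.

**(M2)** If $(\lambda',\delta,\mu')$ and $(\lambda,\rho,\mu)$ are composable rows, then
$$\theta[\lambda'\lambda,(\delta|\rho),\mu'\mu]\sim\big(\theta(\lambda',\delta,\mu')\,\big|\,(\lambda,\rho,\mu)\big),$$
with the same cells distinguished.

**(M3)** If $(\lambda',\theta',\mu')$ and $(\lambda,\kappa,|e|,\nu,\mu)$ are composable rows, then
$$\theta[\lambda'\lambda,\theta'[\kappa,e,\nu],\mu'\mu]\sim\big(\theta(\lambda',\theta',\mu')\big)[(\lambda,\kappa),e,(\nu,\mu)].$$
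Also $1[a,e,b]\sim e$, where $a,b$ are the sides of $|e|$.

Let $\mathrm{pos}(e)$ be the partial monotone map sending an input of $|e|$ to $i$ when it is an input of the $i$th distinguished cell.

**Definition 2.2.** A *wedged decomposition* of $\alpha$ of shape $k$ is an expression $e$ with $|e|=\alpha$ and $\mathrm{pos}(e)=k$. Two are *equivalent* if moves connect them through such decompositions.

Since $k$ is total, the undistinguished cells of $\rho$ and all cells in side rows are wedges. Section 6 shows that both the inner wedges and the contexts are needed.

## 3. The theorem for marked VDCs

The VDC $A^+$ is obtained from $A$ by adding loose arrows $I_x$. A cell with target in $A$ is a cell of $A$ from the source path with its units deleted. For each tight $a:x\to y$ and each path of units at $x$, there is one cell into $I_y$, with both sides $a$. There are no other cells.

A *marked VDC* is a functor $E\to1^+$, where $1$ is terminal. Equivalently, some loose arrows of $E$ are marked, and a cell with unmarked target has no marked input. Put
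$$A\boxtimes E=A^+\times_{1^+}E .$$
Two cases matter:

- If every loose arrow is marked, then $A\boxtimes E=A\times E$.
- If $E=1^+\times D$, then $A\boxtimes E=A^+\times D$.

The *marked shape* of a row in $E$ lists the numbers of marked inputs of its cells with marked target. A row is *neutral* if all these numbers are $1$. The rows of $A\boxtimes E$ are the pairs $(\beta,\rho)$ in which the arities of $\beta$ form the marked shape of $\rho$. They compose componentwise.

A *$k$-expression* in $E$ is an expression in which:

- the distinguished positions are exactly the marked positions of the middle path;
- $\rho$ has marked shape $k$;
- $\delta$ and every $\theta$ have marked target, and all side rows are unmarked.

Equivalence means connection by moves through $k$-expressions.

**Theorem 3.1.** For a small marked VDC $E$, the following are equivalent.

1. $-\boxtimes E:\mathsf{Vdc}\to\mathsf{Vdc}$ has a right adjoint.
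2. The functor $A\mapsto\mathrm{Hom}(A\boxtimes E,\mathrm{Span})$ is represented by a possibly large VDC.
3. For each $k$, every cell with marked target and $\sum k_i$ marked inputs is the value of a unique $k$-expression.

Condition (3) is automatic for the empty list $k$, since (M1) and (M2) reduce any such expression with value $\alpha$ to $(\alpha|1)$.

If every loose arrow is marked, all side rows have length $0$ and (M2) removes all contexts. This retraction onto plain decompositions turns each move into a slide or an equality. So Theorem 3.1 then gives the Thompson–Carlson criterion.

As in [TC], we read off the data of the adjoint from free-standing cells. The test functor in §3.3 is a variant of the hom functors of [Pa, TC].

### 3.1 The data of the adjoint

Fix a VDC $X$. Consider functors $c\boxtimes E\to X$, where $c$ is the free-standing object, tight arrow, loose arrow or $m$-ary cell. They have the following descriptions, with boundaries given by restriction.

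An *object* $F$ is a functor from the unmarked part of $E$ to $X$.

A *transformation* $f:F\to G$ sends each unmarked row $\rho:w\to v$ to a row $f(\rho):Fw\to Gv$. It respects sides and concatenation, and satisfies $f(\sigma\rho\tau)=G(\sigma)f(\rho)F(\tau)$. Transformations form a category, with $1_F(\rho)=F(\rho)$ and $(gf)(\delta\rho)=g(\delta)f(\rho)$.

A *module* $M$ from $F$ to $G$ sends each marked arrow $q$ to a loose arrow $Mq$. It sends each neutral cell $\theta:(u,q,u')\to q'$ to a cell $(Fu,Mq,Gu')\to Mq'$, functorially. A path $\mathbf M$ of $m$ modules therefore acts on paths with $m$ marks, and functorially on neutral rows between them.

A *modulation* $\Gamma:\mathbf M\to N$ with sides $f,f'$ acts on cells $\alpha:w\to q$ with marked target and $m$ marked inputs. It gives a cell $\Gamma(\alpha):\mathbf Mw\to Nq$ whose sides are the images of those of $\alpha$ under $f$ and $f'$. For neutral $\tau,\theta$ and unmarked $\lambda,\mu$, it satisfies
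$$\Gamma(\alpha\tau)=\Gamma(\alpha)\,\mathbf M(\tau),\tag{a}$$
$$\Gamma\big(\theta(\lambda,\alpha,\mu)\big)=N(\theta)\big(f(\lambda),\Gamma(\alpha),f'(\mu)\big).\tag{b}$$
The identity modulation is $1_M(\theta)=M(\theta)$.

Let $\boldsymbol\Gamma:\mathbf M\to\mathbf N$ be a row of modulations with arities $k$ and sides $f_0,\dots,f_n$. It acts on a row $\rho$ of marked shape $k$ by applying $\Gamma_i$ to the $i$th cell with marked target, and $f_0,\dots,f_n$ to the unmarked cells in the gaps. Applying (a) and (b) cell by cell gives
$$\boldsymbol\Gamma(\sigma\rho\tau)=\mathbf N(\sigma)\,\boldsymbol\Gamma(\rho)\,\mathbf M(\tau)\qquad(\sigma,\tau\text{ neutral}).\tag{1}$$

**Lemma 3.2.** A functor $A\boxtimes E\to X$ is the same as an assignment $\Psi$ of the above data to the objects, tight arrows, loose arrows and cells of $A$ which preserves boundaries, identities and tight composites, and satisfies
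$$\Psi(\gamma\beta)(\delta\rho)=\Psi(\gamma)(\delta)\;\Psi(\beta)(\rho)$$
for every cell $\gamma$ and composable row $\beta$ of $A$, and all $\delta,\rho$ of the corresponding marked shapes.

*Proof.* Put $\Psi(\beta)(\rho)=\Phi(\beta,\rho)$. Functoriality of $\Phi$ on tight arrows and on cells with unmarked target is preservation of tight composites. On cells with marked target it is the displayed equation. ∎

### 3.2 Condition (3) implies (1) and (2)

We make the data of §3.1 into a VDC $R$. Let $\boldsymbol\Gamma$ be as above and let $\Delta:\mathbf N\to L$ have sides $g,g'$. Put $h=gf_0$ and $h'=g'f_n$. Evaluate $k$-expressions by
$$\mathrm{ev}(\delta|\rho)=\Delta(\delta)\boldsymbol\Gamma(\rho),\qquad
\mathrm{ev}\big(\theta[\lambda,e,\mu]\big)=L(\theta)\big(h(\lambda),\mathrm{ev}(e),h'(\mu)\big).$$
The sides of $\mathrm{ev}(e)$ are the images of those of $|e|$ under $h$ and $h'$, so the second formula is defined.

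Evaluation respects (M1), by (a) and (1). For (M2), interchange and (b) give
$$L(\theta)\big(h(\lambda'\lambda),\Delta(\delta)\boldsymbol\Gamma(\rho),h'(\mu'\mu)\big)
=L(\theta)\big(g(\lambda'),\Delta(\delta),g'(\mu')\big)\,\boldsymbol\Gamma(\lambda,\rho,\mu)
=\Delta\big(\theta(\lambda',\delta,\mu')\big)\,\boldsymbol\Gamma(\lambda,\rho,\mu).$$
For (M3), let $K,K'$ be the ends of $L$. Write $h(\lambda'\lambda)=K(\lambda')h(\lambda)$ and $h'(\mu'\mu)=K'(\mu')h'(\mu)$, and use interchange and functoriality of $L$.

By (3) we may therefore define $(\Delta\boldsymbol\Gamma)(\alpha)=\mathrm{ev}(e)$ for any $k$-expression $e$ with value $\alpha$. This satisfies (b) by construction.

To prove (a), define $e\tau$ for neutral $\tau$ by
$$(\delta|\rho)\tau=(\delta|\rho\tau),\qquad \theta[\lambda,e,\mu]\tau=\theta[\lambda\tau_l,e\tau_c,\mu\tau_r],$$
where $\tau=(\tau_l,\tau_c,\tau_r)$ is the induced splitting. By induction, $|e\tau|=|e|\tau$ and $\mathrm{ev}(e\tau)=\mathrm{ev}(e)\mathbf M(\tau)$. So $\Delta\boldsymbol\Gamma$ is a modulation, and
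$$(\Delta\boldsymbol\Gamma)(\delta\rho)=\Delta(\delta)\,\boldsymbol\Gamma(\rho).\tag{2}$$

By (b), *the set of cells on which two parallel modulations agree is closed under applying contexts*. Since every cell is the value of an expression, (2) characterizes $\Delta\boldsymbol\Gamma$.

The unit laws follow from (2) by taking $\delta$ or $\rho$ to be an identity.

For associativity, compare $(\Theta\boldsymbol\Delta)\boldsymbol\Gamma$ with $\Theta(\boldsymbol\Delta\boldsymbol\Gamma)$. By the closure property, it suffices to compare them on cells $\delta\rho$, where the marked shape of $\rho$ is given by the arities of $\boldsymbol\Gamma$. Choose an expression for $\delta$ whose shape is given by the arities of $\boldsymbol\Delta$. We induct on this expression, for all $\rho$ at once.

- If it is $(\delta'|\rho')$, then by (2) both modulations give $\Theta(\delta')\boldsymbol\Delta(\rho')\boldsymbol\Gamma(\rho)$.
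- If it is $\theta[\lambda,e,\mu]$, then $\delta\rho=\theta(\lambda\rho_l,|e|\rho_c,\mu\rho_r)$ with $\rho_l,\rho_r$ unmarked. The induction hypothesis and closure apply.

Thus $R$ is a VDC. Because (2) characterizes composites, Lemma 3.2 identifies functors $A\boxtimes E\to X$ with functors $A\to R$, naturally in $A$. The construction works for small or large $X$, and $R$ is small when $X$ is. ∎

### 3.3 Each of (1) and (2) implies (3)

Suppose $R$ represents $\mathrm{Hom}(-\boxtimes E,X)$. Then its elements, identities and tight composites are those of §3.1.

For nonempty $k$, let $J$ be freely generated by a row $\beta$ of arities $k$ followed by a cell $\gamma$. Its only nonidentity cells are the $\beta_i$, $\gamma$ and $\gamma\beta$. Functors $J\to R$ are composable pairs $(\boldsymbol\Gamma,\Delta)$. Hence Lemma 3.2 gives:

> $(*)$ The composite $\Delta\boldsymbol\Gamma$ in $R$ is the unique modulation with its boundary that satisfies (2).

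Assume condition (2) of the theorem and take $X=\mathrm{Span}$. Fix $\alpha:w\to q$ with marked target and $\sum k_i$ marked inputs. Let $\omega$ be the path of $J\boxtimes E$ formed by the source of $\beta$ and by $w$. Write $\omega_{ij}$ and $w_{ij}$ for the subpaths between vertices $i\le j$.

**A representable functor.** For an object or loose arrow $z$ of $J\boxtimes E$, put
$$H(z)=\{(i,j,\sigma)\mid \sigma:\omega_{ij}\to z\text{ is a row}\}.$$
The legs of the spans take left and right sides. The iterated pullback along a path $v$ is the set of triples $(i,j,\sigma:\omega_{ij}\to v)$. Postcomposition therefore defines a functor $H:J\boxtimes E\to\mathrm{Span}$. It corresponds to
$$\boldsymbol\Gamma:\mathbf M\to\mathbf N,\qquad \Delta':\mathbf N\to L',\qquad \Lambda=\Delta'\boldsymbol\Gamma .$$

We suppress the indices $i,j$ from the notation for elements. The elements of $\mathbf Nv$ are the rows $w_{ij}\to v$ of marked shape $k$. The elements of $L'p$ are the cells $w_{ij}\to p$ for which $w_{ij}$ contains all the marks of $w$.

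**A module of expressions.** Define a module $L$ with the same ends as $L'$. An element of $Lp$ is an element of $L'p$ together with a class $[e]$ of $k$-expressions having that value. The legs are inherited from $L'p$. Put
$$L(\theta)(\lambda,[e],\mu)=\big[\theta[\lambda,e,\mu]\big],\qquad
\Delta(\delta)(\rho)=[(\delta|\rho)],\qquad
c(\theta)(\lambda,[e],\mu)=\theta(\lambda,|e|,\mu).$$

Move (M3) says that $L$ is functorial. Moves (M1) and (M2) are conditions (a) and (b) for $\Delta:\mathbf N\to L$, with the sides of $\Delta'$. The third formula defines a unary modulation $c:L\to L'$ with identity sides.

By $(*)$ we have $c\Delta=\Delta'$. Associativity in $R$ then gives $c(\Delta\boldsymbol\Gamma)=\Lambda$.

**Existence.** Let $1\in\mathbf Mw$ be the identity row of $\omega$. The element $(\Delta\boldsymbol\Gamma)(\alpha)(1)$ is a class of $k$-expressions. Applying $c$ shows that its value is $\Lambda(\alpha)(1)=\alpha$.

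**Uniqueness.** For every $k$-expression $e$ with source $w_{ij}$, we have
$$(\Delta\boldsymbol\Gamma)(|e|)(1_{\omega_{ij}})=[e].$$
For $e=(\delta|\rho)$ this is (2), and the inductive step is (b) for $\Delta\boldsymbol\Gamma$. The left-hand side depends only on $|e|$. So all $k$-expressions with value $\alpha$ are equivalent.

If instead condition (1) holds, run the same argument with $X$ a small full sub-VDC of $\mathrm{Span}$ containing the sets and spans used by $H$ and $L$. This proves Theorem 3.1. ∎

## 4. Proof of Theorem A

Take $E=1^+\times D$. A cell of $E$ with marked target, together with a list $k$, amounts to a cell $\alpha$ of $D$ and a *partial* monotone map $\varphi$ from its inputs to $\{1,\dots,n\}$.

The $k$-expressions for it are the $n$-expressions in $D$ with value $\alpha$ and $\mathrm{pos}(e)\supseteq\varphi$. Call these *$\varphi$-expressions*, and let $\mathrm{Dec}(\alpha,\varphi)$ be their set of classes. For total $\varphi$ they are the wedged decompositions.

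The equivalence of conditions (1)–(3) of Theorem A now follows from Theorem 3.1 and the next proposition.

**Proposition 4.1.** If $\mathrm{Dec}(\alpha,\varphi)$ is a singleton for all $\alpha$ and all total $\varphi$ with $n\ge1$, then it is a singleton for all $\alpha$ and all partial $\varphi$.

*Proof.* The case $n=0$ is automatic, so let $n\ge1$. Existence follows by extending $\varphi$ to a total monotone map. We prove uniqueness by induction on the arity of $\alpha$.

Call an expression *narrow* if all its side rows have empty source. Write it as $C[(\delta|\rho)]$, where $C$ is a stack of contexts. Wedged decompositions are narrow.

Suppose $C'[(\delta'|\tau)]$ is a wedged decomposition of $\delta$. Precompose the left and right side rows of $C'$ with the left and right sides of $\rho$, and call the result $C''$. Repeated use of (M2), with $\lambda,\mu$ of length $0$, gives
$$(\delta|\rho)\sim C''[(\delta'\tau|\rho)].\tag{3}$$

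*Step 1: a narrow $\varphi$-expression is equivalent to one with total $\mathrm{pos}$.*

Given $C[(\delta|\rho)]$, choose any monotone map $r$ from the middle positions to $\{1,\dots,n\}$ that sends the $i$th distinguished position to $i$. Take a wedged decomposition of $\delta$ of shape $r$. By (3) and (M1),
$$C[(\delta|\rho)]\sim C[C''[(\delta'|\tau\rho)]].$$
On the right, $\mathrm{pos}$ sends each input to the value of $r$ at the middle position below it.

*Step 2: all $\varphi$-expressions with total $\mathrm{pos}$ are equivalent.*

Those with the same $\mathrm{pos}$ are equivalent by hypothesis.

Any two total monotone extensions of $\varphi$ are connected by changes of a single value by $1$. Indeed, each can be lowered to their pointwise minimum by repeatedly lowering the first value that exceeds it.

So consider two extensions differing only at an input $j$, where they take the values $i$ and $i+1$. Insert a new value $*$ between $i$ and $i+1$, send $j$ to $*$, and take a wedged decomposition of this shape. Since $j$ is outside the domain of $\varphi$, undistinguishing $*$ gives a narrow $\varphi$-expression. In Step 1 we may send that position to either $i$ or $i+1$. This connects the two classes.

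*Step 3: every $\varphi$-expression is equivalent to a narrow one.*

Consider the outermost context whose side rows have an input. It suffices to treat the corresponding subexpression $e=\theta[\lambda,e_0,\mu]$. The source $w_0$ of $|e_0|$ contains the domain of $\varphi$ and is shorter than the source of $\alpha$. By induction, every cell $\alpha'$ with source $w_0$ has a unique class of $\varphi$-expressions. Choose a representative $e(\alpha')$.

Let $s$ be the shape of the row $(\lambda,|e_0|,\mu)$, and let $|e_0|$ be its $b$th cell. Define
$$\Phi:\mathrm{Dec}(|e|,s)\to\mathrm{Dec}(|e|,\varphi),\qquad
C\big[(\delta\,|\,(\lambda',\alpha',\mu'))\big]\longmapsto C\big[\delta[\lambda',e(\alpha'),\mu']\big],$$
where $\alpha'$ is the $b$th distinguished cell.

We check that $\Phi$ is well defined. Moves (M2) and (M3) both become (M3). For (M1), split $\tau=(\tau_l,\tau_0,\tau_r)$ at its $b$th distinguished cell. Split $\rho=(\lambda_1,\lambda_2,\alpha',\mu_2,\mu_1)$ accordingly, with the middle three parts above $\tau_0$. By (M3),
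$$(\delta\tau)[(\lambda_1,\lambda_2),e(\alpha'),(\mu_2,\mu_1)]\sim
\delta\big[\tau_l\lambda_1,\ \tau_0[\lambda_2,e(\alpha'),\mu_2],\ \tau_r\mu_1\big].$$
The inner expression on the right has source $w_0$, so it is equivalent to $e(\tau_0(\lambda_2,\alpha',\mu_2))$. This proves invariance under (M1).

The domain of $\Phi$ is a singleton, and $\Phi$ sends $(\theta|(\lambda,|e_0|,\mu))$ to $[e]$. It remains to find a decomposition whose image has a narrow representative.

Refine $s$ by dividing block $b$ into $n$ blocks, according to a total extension of $\varphi$ on $w_0$. Take a wedged decomposition $C[(\delta|\rho)]$ of $|e|$ of this refined shape. Choose a monotone map $r$ on its middle positions that sends each distinguished position to its block of $s$. Take a wedged decomposition $C'[(\delta'|\tau)]$ of $\delta$ of shape $r$. Then
$$d=C[C''[(\delta'|\tau\rho)]]$$
is a wedged decomposition of $|e|$ of shape $s$.

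Split $\tau=(\tau_l,\tau_0,\tau_r)$ as before, and split $\rho=(\rho_l,\rho_0,\rho_r)$ accordingly. With the $n$ new positions distinguished, $(\tau_0|\rho_0)$ is a $\varphi$-expression for the $b$th distinguished cell of $\tau\rho$. Therefore $\Phi(d)$ is represented by
$$C\big[C''[\delta'[\tau_l\rho_l,(\tau_0|\rho_0),\tau_r\rho_r]]\big]\sim C\big[C''[(\delta'\tau|\rho)]\big],$$
where the equivalence is (M2). The right-hand side is narrow.

Steps 1–3 prove uniqueness. ∎

Now let $D$ be normal.

**(1) implies (4).** Put $P(A)=U(A\times D)=UA\times UD$. The canonical coequalizer
$$\mathbb FU\mathbb FUA\rightrightarrows\mathbb FUA\to A$$
is $U$-split, so $P$ preserves it. The functor $P\mathbb F=(-)^+\times UD$ is cocontinuous by (1), and $U$ and $\mathbb F$ are left adjoints. Thus $P$ is a pointwise coequalizer of cocontinuous functors, and is cocontinuous.

Since $U$ is conservative and cocontinuous, $-\times D$ is cocontinuous on $\mathsf{Vdc}_n$. This category is essentially algebraic, hence locally presentable. So $-\times D$ has a right adjoint.

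**(4) implies (1), and (5) implies (2).** Both follow from the natural bijections
$$\mathrm{Hom}(A^+\times UD,X)\cong\mathrm{Hom}_n(\mathbb FA\times D,\mathrm{Mod}X)\cong\mathrm{Hom}\big(A,U((\mathrm{Mod}X)^D)\big).$$

**(3) implies (5).** Condition (3) does not depend on the universe. Apply the implication from (3) to (4) in a universe containing $\mathrm{Prof}$.

This proves Theorem A. ∎

## 5. Proof of Theorem C

Suppose $D$ has restrictions. For each loose arrow $q$ and tight arrows $a,b$ into its ends, choose a cartesian cell $\chi:q(a,b)\to q$. Every cell $\sigma$ with target $q$ and sides $a,b$ is then $\chi\sigma^\sharp$ for a unique globular cell $\sigma^\sharp$.

Exponentiability in $\mathsf{Vdc}$ implies condition (1) of Theorem A, because $(-)^+$ has the right adjoint $U\mathrm{Mod}$. It also implies (P1), by Theorem 3.1. We prove the two converses.

**Unique wedged decompositions give unique plain ones.** Let $e$ be a wedged decomposition of $\alpha$, with distinguished cells $\rho_i=\chi_i\rho_i^\sharp$. Replace each $\rho_i$ by $\chi_i$, obtaining a row $\tilde\rho$ and an expression $\tilde e$. All other cells of $\rho$ and of the side rows are nullary. Hence $\rho^\sharp=(\rho_1^\sharp,\dots,\rho_n^\sharp)$ is a row, and
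$$\pi(e)=\big(\,|\tilde e|\ \big|\ \rho^\sharp\big)$$
is a plain decomposition of $\alpha$ of the same shape.

Moves (M2) and (M3) do not change $\pi(e)$. For (M1), let $\kappa_i$ be the distinguished cells of $\tau\tilde\rho$. They are unary, and uniqueness of cartesian factorizations gives
$$(\tau\rho)^\sharp=\kappa^\sharp\rho^\sharp,\qquad \tau\tilde\rho=\widetilde{\tau\rho}\,\kappa^\sharp .$$
So (M1) changes $\pi(e)$ by sliding $\kappa^\sharp$.

If $e$ is plain, sliding $(\chi_1,\dots,\chi_n)$ shows that $\pi(e)\sim e$. Thus $\pi$ maps wedged classes onto plain classes, and the claim follows. This also shows that every plain class has a representative $(\delta|\rho)$ with $\rho$ globular.

**(P1) gives all shapes.** We induct on $\sum|k_i-1|$. If this is $0$, every decomposition slides to $(\alpha|1)$. Otherwise choose $i$ with $k_i\ne1$.

- If $k_i=0$, let $g$ be the elementary shape inserting a nullary cell at block $i$, and put $k_i'=1$.
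- If $k_i\ge2$, let $g$ be the elementary shape merging the first two inputs of block $i$, and put $k_i'=k_i-1$.

The other entries of $k'$ are those of $k$.

Given a plain decomposition $(\alpha'|\sigma)$ of $\alpha$ of shape $g$, take the unique class $(\delta|\rho')$ of shape $k'$ for $\alpha'$, and form $(\delta|\rho'\sigma)$. This respects slides, since a decomposition $(\delta|\rho')$ of $\alpha'$ gives the decomposition $(\delta|\rho'\tau)$ of $\alpha'\tau$. We obtain a map from the single class of shape $g$ to the classes of shape $k$.

This map is surjective. Take $(\delta|\rho)$ of shape $k$ with $\rho$ globular, and write $\rho_i=\rho_i'\sigma_i$ as follows. If $k_i=0$, take $\sigma_i=\rho_i$ and $\rho_i'=1$. Otherwise take a decomposition of shape $(2,1,\dots,1)$ with $\sigma_i$ globular. In both cases $\rho_i'$ is globular. Padding $\sigma_i$ with identities gives $\rho=\rho'\sigma$, with $\sigma$ of shape $g$ and $\rho'$ of shape $k'$. This completes the induction.

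Finally, suppose $D$ also has units, with unit cells $\eta$. A globular row of elementary shape with $j=0$ has the form $\tau(1,\eta,1)$, where $\tau$ is a row of unary cells. Every decomposition of that shape is therefore equivalent to one of the form $(\alpha^\flat|(1,\eta,1))$. The cell $\alpha^\flat$ exists uniquely by the universal property of $\eta$. So these shapes are automatic. ∎

## 6. Examples

Let $G$ be a directed graph with edges labelled in a preordered monoid. Define a VDC $D(G)$ as follows. Its objects are the vertices, with exactly one tight arrow from any vertex to any vertex. Its loose arrows are the edges. There is one cell $(p_1,\dots,p_m)\to q$ when the product of the source labels is at most the label of $q$, and none otherwise.

### Proof of Theorem B

Use the discretely ordered monoid $\mathbb Z/2$. Let $G$ have vertices $x,y$ and four edges:

- even loops $I_x$ and $I_y$;
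- an odd edge $p$ from $x$ to $y$;
- an even edge $r$ from $y$ to $x$.

The loops are units, so $D(G)$ is normal.

The cell $(p,r,p)\to I_x$ has no plain decomposition of shape $(1,2)$, because no two odd edges are consecutive. So $D(G)$ is not exponentiable in $\mathsf{Vdc}$.

Wedged decompositions always exist. Build a middle path by using $I_x$ for each even block and $(p,r)$ for each odd block. Distinguish the copies of $I_x$ and $p$, and put wedges above the copies of $r$.

For uniqueness, note that all tight arrows are invertible. A side row with empty source therefore factors through the corresponding side of $\rho$, and (M2) removes all contexts.

Now let $(\delta|\rho)$ and $(\delta'|\rho')$ have the same value and shape, with middle paths $v$ and $v'$. These paths have matching parities at the distinguished positions and are even elsewhere. Cut $v$ into $n$ segments, each containing one distinguished position. Map these segments to the distinguished arrows of $v'$, and put wedges above the other arrows of $v'$. This defines a row $\tau:v\to v'$. Cells are determined by their boundaries, so $\tau\rho=\rho'$ and $\delta'\tau=\delta$. Hence (M1) relates the two decompositions.

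By Theorem A, $D(G)$ is exponentiable in $\mathsf{Vdc}_n$. ∎

### Contexts are also needed

The preceding example needs inner wedges. The next one needs contexts.

Take the tight category with a zero object $y$ and one other object $x$, whose endomorphisms are $1_x$ and a distinct zero map. The loose arrows are loops labelled $0,1,2\in\mathbb Z/3$ at $y$, and loops labelled $0,1$ at $x$. Put one cell in each boundary whose source labels sum to its target label. The loops labelled $0$ are units.

Consider the globular cell $(1,1,1)\to0$ at $x$, with shape $(2,1)$. Any middle path contains the label $2$, so it lies at $y$. Since $1_x$ does not factor through $y$, this cell has no wedged decomposition without contexts.

Nevertheless this VDC satisfies Theorem A. For a cell $\alpha$ with target $q$, let $\alpha^\circ$ be the cell with the same source and target and zero sides. For each shape, $\alpha^\circ$ has exactly one plain decomposition $e^\circ$ through $y$. Let $K_\alpha$ be the context formed by the globular cell $(I,q,I)\to q$ and the two wedges that change zero sides into the sides of $\alpha$. Then $K_\alpha[e^\circ]$ decomposes $\alpha$.

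Given any decomposition of $\alpha$, factor its outermost cell in the same way. By (M2) or (M3), it is equivalent to $K_\alpha[e]$, where the outermost cell of $e$ has zero sides. We show that $e\sim e^\circ$ by induction on the number of contexts.

If $e=(\delta|\rho)$, then $\delta$ factors through the middle path of $e^\circ$, and (M1) applies.

If $e=\theta[\lambda,e_0,\mu]$, write $\theta=\theta\tau$, where $\tau$ consists of the cells $(1_p)^\circ$. By (M3),
$$e\sim\theta[\tau_l\lambda,\tau_0[e_0],\tau_r\mu],$$
where the inner context has side rows of length $0$. Merge $\tau_0$ into the outermost cell of $e_0$ by (M2) or (M3), and apply the induction hypothesis. The rows $\tau_l\lambda$ and $\tau_r\mu$ have empty source and only zero sides, so they factor through $y$. Then (M2) gives $e^\circ$.

### Proof of Theorem D

Put $m=\sum k_i$. Consider pairs $(j,S)$ consisting of a *weight* $j\in\mathbb N$ and a *colour* $S\subseteq\{R,B\}$. Multiply them by adding weights and taking unions of colours. Put
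$$(j,S)\le(j',S')\iff j=j'\ \text{ and }\ (S\subseteq S'\text{ or }j\ge m).$$
This is a preordered monoid.

The *letters* are $(0,\emptyset)$ and the pairs with $1\le j\le m$. The *reduced weights* of a word are its nonzero weights, in order. A *coarsening* of $k$ is obtained by adding together consecutive entries; we count $k$ itself as one. Let $W$ consist of:

- all words of total weight less than $m$;
- the word $w$ consisting of $m$ copies of $(1,\emptyset)$;
- the words of total weight $m$ whose letters of positive weight share one colour $S$, where
  - $S=\{R\}$, or
  - $S=\{B\}$ and the reduced weights coarsen $k$, or
  - $S=\{R,B\}$ and the reduced weights properly coarsen $k$.

The set $W$ is closed under taking consecutive subwords. Let $G$ be the disjoint union of one linear graph for each word of $W$. The words read along paths of $G$ are then exactly those of $W$.

Consider a cell of $D(G)$ with source word $u$ and target label $q$, and a shape $g$. Let $g_*u$ be the word of products of the blocks of $u$. Because cells are determined by their boundaries, the classes of plain decompositions are the connected components of
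$$\Big\{v\in W\ \Big|\ g_*u\le v,\ \ \textstyle\prod v\le q\Big\},$$
preordered letterwise.

If $u\ne w$, then $g_*u\in W$ is a least element, so there is one component.

If $u=w$, the set consists of all words of $W$ with weight sequence $g$. Let $g^\circ$ be $g$ with its zeros deleted.

- If $g^\circ$ properly coarsens $k$, the word of colour $\{R,B\}$ is a greatest element.
- If $g^\circ$ does not coarsen $k$, the word of colour $\{R\}$ is a greatest element. The only other possible element is $w$.
- If $g^\circ=k$, there are exactly two words, of colours $\{R\}$ and $\{B\}$. They are incomparable because $k_1<m$.

So uniqueness fails exactly when $g^\circ=k$. ∎
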